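\documentclass{amsart}
\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \rnz {\mathbb{R}^n\setminus\{0\}}
\def \dunp {D_1^p(\mathbb{R}^n)}
\def \crit {p^\star}
\def \crits {p^\star\!(s)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}[section]

\title[Two critical nonlinearities, one quadrature]{On the solution by
quadrature of a $p$--Laplace equation with two critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By inverting two increasing functions of one real variable we construct a
positive weak solution $u\in\dunp\cap C^1(\rnz)$ of
$-\Delta_pu-\mu|x|^{-p}u^{p-1}=u^{\crit-1}+|x|^{-s}u^{\crits-1}$ in $\rn$,
for all $1<p<n$, $0<s<p$ and $\mu<[(n-p)/p]^p$. This gives an elementary
proof of the existence theorem of Filippucci, Pucci and Robert in its whole
range. It uses no critical point theory, compactness argument, regularity
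theory or maximum principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns positive solutions $u\in\dunp$ of the doubly critical
equation
\begin{equation}\label{eq:main}
-\Delta_pu-\mu\frac{u^{p-1}}{|x|^p}
=u^{\crit-1}+\frac{u^{\crits-1}}{|x|^s}\quad\mbox{ in }\rn.
\end{equation}
Here $n\ge2$, $1<p<n$, $0<s<p$ and $\mu\in\rr$. The operator is
$\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and the exponents
are $\crit:=np/(n-p)$ and $\crits:=p(n-s)/(n-p)$. We write $\dunp$ for the
completion of $C_c^\infty(\rn)$ under $\Vert\nabla\cdot\Vert_p$, regarded as
usual as a subspace of $L^{\crit}(\rn)$. Given $f\in L^1_{\rm loc}(\rn)$, a
{\it weak solution} of $-\Delta_pu=f$ is a function $u\in\dunp$ such that
\begin{equation}\label{def:weak}
\int_{\rn}|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\,dx
=\int_{\rn}f\varphi\,dx\quad\mbox{ for every }\varphi\in C_c^\infty(\rn).
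\end{equation}

\medskip\noindent Equation \eqref{eq:main} was solved by Filippucci, Pucci
and Robert \cite{fpr}. They obtain extremals for the Hardy--Sobolev
inequalities by concentration--compactness, use them to bound a
mountain--pass level, and show that a rescaled Palais--Smale sequence has a
nonzero weak limit. Regularity theory and the strong maximum principle
complete their proof, which is run again among radial functions when $\mu<0$.
The scheme has been carried over to related equations, see for instance
\cite{gs}. In later versions, such as \cite{ly}, a refined Sobolev inequality
in Morrey spaces shortens the search for a nonzero limit, but the variational
framework remains.

\medskip\noindent The difficulty in these arguments is the loss of
compactness caused by the dilations $u\mapsto r^{(n-p)/p}u(r\,\cdot)$, $r>0$,
which preserve \eqref{eq:main}. The same symmetry makes the radial equation
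integrable. We use this to give a direct proof of \cite[Theorem~1]{fpr}:

\begin{thm}\label{th:main}
Let $1<p<n$, $0<s<p$ and $-\infty<\mu<\mu_1:=[(n-p)/p]^p$. Then
\eqref{eq:main} has a weak solution $u\in\dunp\cap C^1(\rnz)$ with $u>0$ in
$\rnz$.
\end{thm}

\noindent The proof is written in the variables
$$t=\ln r,\qquad y=r^{n-p}u^p,\qquad
w=-\Big|\frac{ru_r}{u}\Big|^{p-2}\frac{ru_r}{u},\qquad\mbox{where }r=|x|.$$
They turn the radial equation into a planar system with Hamiltonian
$y\,[H(w)-G(y)]$. The function $H$ is concave with maximum $\mu_1-\mu$, and
the two critical terms enter only through the increasing function $G$. The
zero level in $\{y>0\}$ is therefore the graph $y=G^{-1}(H(w))$ over a
bounded interval, and one integration along it gives the solution. The two
nonlinearities never have to be compared, and no case distinction on $\mu$ or
$p$ arises.

\medskip\noindent The phase plane ideas behind this computation are known.
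For $p=2$, the Emden--Fowler substitution $v=r^{(n-2)/2}u$ leads to a
conservative equation $\ddot v=F(v)$, whose homoclinic orbit is classical.
The substitution was extended to the $p$--Laplacian by Bidaut--V\'eron
\cite{bv}. For general weighted nonlinearities see Franca \cite{franca} when
$\mu=0$, and Franca--Sfecci \cite{fs} when $p=2$. Abdellaoui, Felli and Peral
\cite{afp} used the first integral to study the radial solutions of
\eqref{eq:main} without its last term. The unknown $w$ is the Riccati
variable of half--linear equations. It is used with a Hardy potential of
either sign by Bidaut--V\'eron and Chen \cite{bc}, following \cite{bg}. The
closest work is that of Le \cite[Theorems~1.2 and~1.5]{le}, who treats one
critical power with $0<\mu<\mu_1$ and identifies the zero energy orbit as an
explicit graph over the slope $-ru_r/u$. What we add is the observation that
this graph persists for a sum of critical powers and for all $\mu<\mu_1$, and
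that it can serve as the {\it definition} of the solution. No theory of
planar systems is then needed, and it does not matter that the vector field
fails to be Lipschitz on $\{w=0\}$ when $p>2$. None of the results just cited
is used below.

\medskip\noindent In Section~\ref{sec:orbit} we construct the pair $(y,w)$.
In Section~\ref{sec:proof} we check that the corresponding function $u$ has
the properties stated in Theorem~\ref{th:main}.

\section{Preliminaries and construction of the orbit}\label{sec:orbit}

Let $n$, $p$, $s$ and $\mu$ be as in Theorem~\ref{th:main}. Put
$\alpha:=p/(n-p)$ and $\beta:=(p-s)/(n-p)$, so that $0<\beta<\alpha$. For
$\xi\in\rr$ let
$$\sigma(\xi):=\operatorname{sign}(\xi)\,|\xi|^{1/(p-1)},\qquad
H(\xi):=(n-p)\xi-(p-1)|\xi|^{p/(p-1)}-\mu.$$
The function $H$ is of class $C^1$, with
\begin{equation}\label{eq:Hprime}
H'(\xi)=n-p-p\,\sigma(\xi).
\end{equation}
Thus $H$ is strictly concave and is largest at $w_0:=[(n-p)/p]^{p-1}$, where
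$H(w_0)=\mu_1-\mu>0$. Since $H(\xi)\to-\infty$ as $|\xi|\to\infty$, the set
$\{H>0\}$ is a bounded interval $I=(w_-,w_+)$ containing $w_0$, and
\begin{equation}\label{eq:ends}
H(w_-)=H(w_+)=0,\qquad H'(w_-)>0>H'(w_+).
\end{equation}
The aim of this section is the next proposition, in which a dot stands for
$d/dt$.

\begin{prop}\label{prop:orbit}
There are bounded functions $y,w\in C^1(\rr)$ such that $y>0$,
$y\in L^1(\rr)$ and
\begin{equation}\label{eq:system}
\dot y=y\,H'(w),\qquad \dot w+H(w)=y^\alpha+y^\beta\quad\mbox{ in }\rr.
\end{equation}
\end{prop}

\noindent{\bf Proof of Proposition~\ref{prop:orbit}:} For $z>0$ set
$$G(z):=\frac{z^\alpha}{1+\alpha}+\frac{z^\beta}{1+\beta}.$$
This is an increasing diffeomorphism of $(0,\infty)$ onto itself, and
\begin{equation}\label{eq:G}
zG'(z)+G(z)=z^\alpha+z^\beta,\qquad 0<zG'(z)\le\alpha\,G(z).
\end{equation}
We may therefore define two $C^1$ functions on $I$ by
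$$Y(\xi):=G^{-1}(H(\xi)),\qquad
T(\xi):=\int_{w_0}^{\xi}\frac{d\zeta}{Y(\zeta)\,G'(Y(\zeta))}.$$
By \eqref{eq:G} we have $T'\ge1/(\alpha H)>0$. Moreover
$H(\xi)\le C|\xi-w_\pm|$ on $I$, because $H\in C^1(\rr)$ vanishes at $w_\pm$.
Hence $T(\xi)\to\pm\infty$ as $\xi\to w_\pm$, and $T$ is a $C^1$
diffeomorphism of $I$ onto $\rr$. Let
$$w:=T^{-1},\qquad y:=Y\circ w.$$
Both functions are of class $C^1$, with $w\in I$ and
$0<y\le G^{-1}(\mu_1-\mu)$. By construction
\begin{equation}\label{eq:curve}
G(y)=H(w),\qquad \dot w=y\,G'(y).
\end{equation}
Differentiating the first identity and using the second, we find
$G'(y)\,\dot y=H'(w)\,y\,G'(y)$, that is $\dot y=yH'(w)$. Also
$\dot w+H(w)=yG'(y)+G(y)=y^\alpha+y^\beta$ by \eqref{eq:G}. So
\eqref{eq:system} holds. Finally, $\dot y/y=H'(w)\to H'(w_\pm)$ as
$t\to\pm\infty$. By \eqref{eq:ends}, $y$ decays exponentially at both ends,
and so $y\in L^1(\rr)$.\hfill$\Box$

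\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Take $y$ and $w$ from Proposition~\ref{prop:orbit} and define
\begin{equation}\label{def:u}
u(x):=|x|^{-(n-p)/p}\,y(\ln|x|)^{1/p}\quad\mbox{ for }x\in\rnz.
\end{equation}
This function is positive and of class $C^1$ in $\rnz$. From now on $y$, $w$
and their derivatives are evaluated at $t=\ln|x|$, and we write
$$X:=|\nabla u|^{p-2}\nabla u,\qquad
f:=\mu\frac{u^{p-1}}{|x|^p}+u^{\crit-1}+\frac{u^{\crits-1}}{|x|^s},$$
with $X=0$ where $\nabla u=0$. From $y=|x|^{n-p}u^p$ we get
$y^\alpha=|x|^pu^{\crit-p}$ and $y^\beta=|x|^{p-s}u^{\crits-p}$, whence
\begin{equation}\label{eq:f}
f=(\mu+y^\alpha+y^\beta)\frac{u^{p-1}}{|x|^p}.
\end{equation}
Three claims remain to be checked.

\begin{claim}\label{claim:eq}
The field $X$ is of class $C^1$ in $\rnz$, and $-\operatorname{div}X=f$ there.
\end{claim}

\noindent{\it Proof of Claim~$\ref{claim:eq}$:} By \eqref{def:u},
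\eqref{eq:system} and \eqref{eq:Hprime},
\begin{equation}\label{eq:grad}
\nabla u=\frac1p\Big(p-n+\frac{\dot y}{y}\Big)\frac{u\,x}{|x|^2}
=-\sigma(w)\frac{u\,x}{|x|^2},
\qquad\mbox{and so}\qquad X=-w\,u^{p-1}\frac{x}{|x|^p}.
\end{equation}
Each factor of the last product is $C^1$ in $\rnz$. We have
$\operatorname{div}(|x|^{-p}x)=(n-p)|x|^{-p}$ and
$(x,\nabla u^{p-1})=-(p-1)\sigma(w)u^{p-1}$. Therefore
$$-\operatorname{div}X
=\big[\dot w+(n-p)w-(p-1)w\,\sigma(w)\big]\frac{u^{p-1}}{|x|^p}
=\big[\dot w+H(w)+\mu\big]\frac{u^{p-1}}{|x|^p}.$$
This equals $f$ by \eqref{eq:system} and \eqref{eq:f}.\hfill$\Box$

\begin{claim}\label{claim:space}
The function $u$ belongs to $\dunp$.
\end{claim}

\noindent{\it Proof of Claim~$\ref{claim:space}$:} In polar coordinates,
$$\int_{\rn}\frac{u^p}{|x|^p}\,dx=|\mathbb S^{n-1}|\int_{\rr}y\,dt<\infty.$$
Since $w$ is bounded, \eqref{eq:grad} gives $|\nabla u|\le Cu/|x|$, and so
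$|\nabla u|\in L^p(\rn)$. Fix $\eta\in C_c^\infty(\rr)$ with $\eta(0)=1$, and
let $\eta_k(x):=\eta(k^{-1}\ln|x|)$ for $k\ge1$. Then
$\eta_ku\in C^1_c(\rnz)$, hence $\eta_ku\in\dunp$ by mollification. By
dominated convergence,
$$\Vert\nabla(\eta_ku)-\nabla u\Vert_p\le\Vert(\eta_k-1)\nabla u\Vert_p
+\frac{\Vert\eta'\Vert_\infty}{k}\,\Big\Vert\frac{u}{|x|}\Big\Vert_p\to0
\quad\mbox{ as }k\to\infty.$$
Thus $(\eta_ku)_k$ is a Cauchy sequence in $\dunp$. Its limit is also its
limit in $L^{\crit}(\rn)$, and so coincides with its pointwise limit
$u$.\hfill$\Box$

\begin{claim}\label{claim:weak}
We have $f\in L^1_{\rm loc}(\rn)$, and \eqref{def:weak} holds.
\end{claim}

\noindent{\it Proof of Claim~$\ref{claim:weak}$:} Let $a:=(n-p)/p>0$. Since
$y$ and $w$ are bounded, \eqref{def:u}, \eqref{eq:f} and \eqref{eq:grad} give
$$|f|+\frac{|X|}{|x|}\le C\frac{u^{p-1}}{|x|^p}
\le C'|x|^{-(p-1)a-p}=C'|x|^{a-n}.$$
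In particular $f$ and $X$ are locally integrable in $\rn$. Let
$\varphi\in C_c^\infty(\rn)$ and $\epsilon>0$. By Claim~\ref{claim:eq} and the
divergence theorem,
$$\Big|\int_{|x|>\epsilon}\big[(X,\nabla\varphi)-f\varphi\big]\,dx\Big|
\le\int_{|x|=\epsilon}|X|\,|\varphi|\,dS
\le C'|\mathbb S^{n-1}|\,\Vert\varphi\Vert_\infty\,\epsilon^{a}.$$
We obtain \eqref{def:weak} in the limit $\epsilon\to0$.\hfill$\Box$

\medskip\noindent By Claims~\ref{claim:space} and~\ref{claim:weak}, the
positive function $u\in C^1(\rnz)$ lies in $\dunp$ and is a weak solution of
\eqref{eq:main} in the whole of $\rn$. The proof of Theorem~\ref{th:main} is
complete.

\medskip\noindent{\it Remark 1:} The same proof applies when the right hand
side of \eqref{eq:main} is any nonempty finite sum
$\sum_jc_j|x|^{-s_j}u^{p^\star(s_j)-1}$ with $c_j>0$ and $s_j<p$. One sets
$\alpha_j:=(p-s_j)/(n-p)$, replaces $z^\alpha+z^\beta$ by
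$\sum_jc_jz^{\alpha_j}$, and takes $G(z):=\sum_jc_jz^{\alpha_j}/(1+\alpha_j)$.
The inequality in \eqref{eq:G} then holds with the constant $\max_j\alpha_j$.

\medskip\noindent{\it Remark 2:} The shape of $u$ can be read from
\eqref{eq:grad}: the slope $-ru_r/u$ increases from $\sigma(w_-)$ to
$\sigma(w_+)$ as $r$ runs over $(0,\infty)$. Since $H(0)=-\mu$ and $w_0>0$,
the number $w_-$ has the sign of $\mu$. So $u$ is radially decreasing when
$\mu\ge0$. When $\mu<0$, it tends to $0$ at the origin, increases up to one
radius and decreases afterwards. The construction does not compare the energy
of $u$ with the mountain--pass level of \cite{fpr}, which is not part of the
statement of Theorem~\ref{th:main}.

\medskip\noindent{\it Remark 3:} As an illustration, let $n=3$, $p=2$, $s=1$
and $\mu=0$. Then $H(\xi)=\xi-\xi^2$, $G(z)=z^2/3+z/2$, and \eqref{eq:curve}
gives $1/y=1+\sqrt{7/3}\,\cosh t$. Hence
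$$u(x)=\Big(|x|+\sqrt{7/12}\,(1+|x|^2)\Big)^{-1/2},$$
and differentiation confirms that $-\Delta u=u^5+u^3/|x|$ in
$\rr^3\setminus\{0\}$.

\end{document}
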